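\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\K}{\mathbb K}
\newcommand{\As}{\mathfrak A}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[$E$-theory as a special case of $KK$-theory]
{A short proof that $E$-theory is a special case of $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a separable $C^*$-algebra and $B$ a stable $\sigma$-unital one,
with corona algebra $Q(B)$. We give a short proof of the natural isomorphisms
$$
E(A,B)=KK(SA,Q(B))=[SA,Q(B)\otimes\K]
$$
of Manuilov and Thomsen. The proof performs an Eilenberg swindle in the
asymptotic algebra of $Q(B)$ and folds the resulting identity back into
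$Q(B)$. It needs no lifting of homotopies, no comparison of different
foldings and no completely positive asymptotic homomorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The $E$-theory of Connes and Higson, \cite{CH}, receives a natural map from
Kasparov's $KK$-theory. This map is not always an isomorphism, because
$E$-theory is half-exact for all extensions and $KK$-theory is not, \cite{S}.
Manuilov and Thomsen discovered that every $E$-group is nevertheless a
$KK$-group. Suppose that $A$ is separable and that $B$ is stable and
$\sigma$-unital. Write $SA=C_0(0,1)\otimes A$ and $Q(B)=M(B)/B$, let $\K$ be
the compact operators, and let $[\cdot,\cdot]$ stand for homotopy classes of
$*$-homomorphisms. There are canonical maps
\begin{equation}\label{main}
[SA,Q(B)\otimes\K]\to KK(SA,Q(B))\to E(SA,Q(B))
\xrightarrow{\ \partial\ }E(A,B),
\end{equation}
and the theorem of \cite{MT2} says that they are isomorphisms. For the
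boundary map $\partial$ this is routine. Our purpose is to give a short proof
for the other two.

The argument rests on two facts about the asymptotic algebra
$$
\As Q(B)=C_b([1,\infty),Q(B))/C_0([1,\infty),Q(B)).
$$
First, each of its separable $C^*$-subalgebras admits a $*$-homomorphism $r$
into $Q(B)$ which fixes the constants. Second, if an asymptotic homomorphism
$\theta:C\to\As Q(B)$ is homotopic to zero, then there is another one, $\nu$,
with
$$
\nu=\theta\oplus\nu .
$$
This is an exact algebraic identity with constant coefficients, so we may
apply $r$ to it. We get $r\nu=r\theta\oplus r\nu$, an identity between genuine
$*$-homomorphisms, and hence $r\theta$ is trivial wherever cancellation is
allowed. When $\theta$ is itself a $*$-homomorphism into $Q(B)$, this shows
that $[SA,Q(B)\otimes\K]\to E(SA,Q(B))$ is injective. Applied on a mapping
cylinder, it shows that the map is surjective. The assertion about
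$KK$-theory follows from the same argument, with Cuntz's algebra $q(SA)$ in
place of $SA$.

The ingredients have the following origins. The map $r$ is the \emph{folding}
of Manuilov and Thomsen, \cite{MT1}, \cite{MT2}, which uses Voiculescu's
tri-diagonal projection, \cite{V}. That a folding can be made to fix the
constants was shown by Phillips and Weaver in Section 1 of \cite{PW}; see
\cite{LPS} for an equivariant version. We include a complete proof.
Spreading a homotopy along a diagonal and shifting it is an old device,
cf.~\cite{V}, and shift arguments of this kind are carried out in $M(B)$ in
Lemmas 4.6 and 4.7 of \cite{MT2}. Close in spirit is also Thomsen's paper
\cite{T}, where homotopy of asymptotic homomorphisms on a suspension is
identified with a priori stronger relations, and where $E$-theory is
expressed as $KK$-theory with coefficients in an asymptotic algebra. The
mapping cylinder is a standard tool of $E$-theory, cf.~Section 25 of
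\cite{Bl}. Adding an inverse in order to reach the null-homotopic case is done
in \cite{MT2}, where the idea is attributed to Higson, and our treatment of
$\partial$ is the one given there.

What appears to be new is to do the swindle in $Q(B)$, where finite sums
suffice, to fold only afterwards, and to identify the class of the folding on
the mapping cylinder. The proof in \cite{MT2}, which is the only one we know
of in the literature, turns folding into a well-defined inverse map. For that
it needs a homotopy lifting theorem for asymptotic extensions and a comparison
of the foldings obtained from different data (Lemmas 4.3--4.5 there). It then
needs completely positive versions of these arguments (Lemmas 4.6 and 5.2),
the description of $KK$-theory from \cite{H-LT}, and a further lemma from
\cite{MT1}. None of this is used below. Apart from quasi-central approximate
units, we quote only the general facts listed in Section \ref{s2}. They have
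nothing to do with corona algebras, and \cite{MT2} relies on them too.

\section{Notation and terminology}\label{s2}

For a $C^*$-algebra $D$ put $\As D=C_b([1,\infty),D)/C_0([1,\infty),D)$, and
regard $D$ as the subalgebra of constants. A $*$-homomorphism $D\to D'$
induces one from $\As D$ to $\As D'$, which we denote by the same letter.
Composition is written as juxtaposition. An \emph{asymptotic homomorphism}
from $C$ to $D$ is a $*$-homomorphism $C\to\As D$, and a \emph{homotopy} of
these is a $*$-homomorphism $C\to\As(C[0,1]\otimes D)$. The set of homotopy
classes is $[[C,D]]$, and $E(C,D)=[[SC,SD\otimes\K]]$. The first variable will
always be separable.

Let $e_{ik}$, $i,k\geq0$, be matrix units for $\K$, and define
$\iota:D\to D\otimes\K$ by $\iota(d)=d\otimes e_{00}$. Both $[C,D\otimes\K]$
and $[[C,D\otimes\K]]$ are abelian monoids. In each of them the sum of two
maps with orthogonal ranges represents the sum of their classes, and
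conjugation by an isometry of $M(D\otimes\K)$ does not change a class. The
canonical maps
$$
[C,D\otimes\K]\to[[C,D\otimes\K]]\to E(C,D)
$$
are additive. For $\varphi:C\to\As D$ we let $[\varphi]_E\in E(C,D)$ be the
image of $[\iota\varphi]$.

We use the following standard results, in which $C$ and $D$ are separable
unless otherwise stated.
\begin{enumerate}
\item[(e1)] (Connes--Higson, \cite{CH}; see Section 25 of \cite{Bl}.) The
groups $E(C,D)$ form a homotopy invariant, stable and Bott periodic bifunctor,
and every extension gives a natural six-term exact sequence in either
variable. There is a natural map $KK(C,D)\to E(C,D)$ which preserves products
and the classes of $*$-homomorphisms.
\item[(e2)] (Dadarlat--Loring, \cite{DL}.) If $[\iota]$ has an inverse in the
monoid $[[C,C\otimes\K]]$, then $[[C,D\otimes\K]]\to E(C,D)$ is bijective for
all $D$.
\item[(e3)] (Cuntz, \cite{C}.) There are a separable $C^*$-algebra $qC$ and a
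$*$-homomorphism $\pi:qC\to C$ such that $\pi$ is a $KK$-equivalence and the
canonical additive map $[qC,D\otimes\K]\to KK(qC,D)\cong KK(C,D)$ is bijective
for all $\sigma$-unital $D$.
\end{enumerate}
An asymptotic homomorphism on a separable algebra is determined by countably
many continuous paths, and so is a homotopy. For arbitrary $D$, each of
$[C,D\otimes\K]$, $[[C,D\otimes\K]]$ and $E(C,D)$ is therefore the direct limit
of its values on the separable $C^*$-subalgebras of $D$. By (e3) the same
holds for $KK(C,D)$ when $D$ is $\sigma$-unital. Moreover, any extension is a
directed union of extensions of separable algebras. So (e1) and (e2) remain
true for a non-separable second variable, which we take to be $\sigma$-unital
where $KK$ is concerned.

Call a separable $C^*$-algebra $C$ \emph{symmetric} when $[C,D\otimes\K]$ is a
group for every $\sigma$-unital $D$. Taking $D=C$ shows that (e2) applies to
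such an algebra. If $A$ is separable, then $SA$ is symmetric, inverses being
obtained by reversing the interval, and $qA$ is symmetric by (e3).

\section{The folding construction}\label{s3}

In this section $B$ is any $\sigma$-unital $C^*$-algebra, and
$q_B:M(B)\to Q(B)$ is the quotient map. We begin with the usual quasi-central
partition of unity.

\begin{lem}\label{part}
Let $F_1\subseteq F_2\subseteq\dots$ be finite subsets of $M(B)$. There are
positive contractions $\Delta_0,\Delta_1,\dots$ in $B$ such that
$\sum_n\Delta_n^2=1$ strictly, $\Delta_i\Delta_k=0$ when $|i-k|\geq2$, and
$$
\|[\Delta_n,m]\|\leq2^{-n},\qquad \|m\Delta_n\|\leq\|q_B(m)\|+2^{-n}
$$
for all $n\geq1$ and $m\in F_n$.
\end{lem}

\begin{proof}
Approximating the square root by polynomials, we find
$\epsilon_1\geq\epsilon_2\geq\dots>0$ such that $\|[x^{1/2},m]\|\leq2^{-n}$
whenever $m\in F_n$, $0\leq x\leq1$ and $\|[x,m]\|\leq2\epsilon_n$. Let $(b_k)$
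be an approximate unit for $B$ with $b_{k+1}b_k=b_k$. Then
$\|m(1-b_k)m^*\|\to\|q_B(m)\|^2$ for $m\in M(B)$. Also, the convex hull of any
tail of $(b_k)$ contains elements whose commutators with a given finite subset
of $M(B)$ are arbitrarily small, \cite{A}. Taking convex combinations from
successive disjoint blocks of $(b_k)$, we obtain an approximate unit
$(u_n)_{n\geq0}$ with $u_{n+1}u_n=u_n$ and
$$
\|[u_n,m]\|\leq\epsilon_{n+1},\qquad
\|m(1-u_n)m^*\|^{1/2}\leq\|q_B(m)\|+2^{-n-1}
$$
for $m\in F_{n+1}$. Put $u_{-1}=0$ and $\Delta_n=(u_n-u_{n-1})^{1/2}$. The first
estimate of the lemma holds by the choice of $\epsilon_n$, and the second
because $\Delta_n^2\leq1-u_{n-1}$.
\end{proof}

\begin{lem}\label{fold}
Let $N$ be a separable $C^*$-subalgebra of $\As Q(B)$. There is a
$*$-homomorphism $r:N\to Q(B)$ such that $r(x)=x$ for all $x\in N\cap Q(B)$.
\end{lem}

\begin{proof}
Every element of $\As Q(B)$ is represented by a bounded piecewise linear path,
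and such a path has a bounded continuous lift to $M(B)$. Hence there is a
separable $C^*$-algebra $L\subseteq C_b([1,\infty),M(B))$ which maps onto $N$
and contains constant lifts of a countable dense subset of $N\cap Q(B)$. Let
$f_1,f_2,\dots$ be a dense sequence in $L$ which includes these constants.

Divide each $[k,k+1]$ into finitely many intervals on which $f_1,\dots,f_k$
oscillate by at most $1/k$, and let $t_0<t_1<\dots$ be all the division
points. Apply Lemma \ref{part} to the sets
$F_n=\{f_k(t_i):k\leq n,\ i\leq n+1\}$. Then every $f\in L$ satisfies
\begin{enumerate}
\item[(f1)] $\lim_n\|f(t_{n+1})-f(t_n)\|=0$,
\item[(f2)] $\lim_n\max_{|i-n|\leq1}\|[\Delta_i,f(t_n)]\|=0$,
\item[(f3)] $\limsup_n\|f(t_n)\Delta_n\|\leq\limsup_{t\to\infty}\|q_B(f(t))\|$.
\end{enumerate}
Indeed, these conditions hold for the $f_k$ and pass to uniform limits.

The formula $Vb=(\Delta_nb)_{n\geq0}$ defines an adjointable isometry
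$V:B\to\ell^2(B)$ of Hilbert $B$-modules. The projection $P=VV^*$ has the
tri-diagonal matrix $(\Delta_i\Delta_k)_{i,k}$. For $f\in L$ let $\widehat f$ be
the diagonal operator on $\ell^2(B)$ with entries $f(t_n)$, and put
$$
R(f)=V^*\widehat fV=\sum_{n=0}^\infty\Delta_nf(t_n)\Delta_n\in M(B).
$$
The map $R$ is linear and preserves adjoints. Note that a tri-diagonal matrix
whose entries lie in $B$ and tend to zero defines a compact operator $X$ on
$\ell^2(B)$, and that then $V^*XV\in B$. The commutator $[P,\widehat f\,]$ is
such a matrix by (f1) and (f2), since its entries are
$$
[\Delta_i\Delta_k,f(t_k)]+\bigl(f(t_k)-f(t_i)\bigr)\Delta_i\Delta_k .
$$
As $PV=V$, we get
$$
R(g)R(f)-R(gf)=V^*\widehat g\,[P,\widehat f\,]V\in B
$$
for $f,g\in L$. Thus $q_BR$ is a $*$-homomorphism.

If $f$ maps to zero in $N$, then the entries $f(t_i)\Delta_i\Delta_k$ of
$\widehat fP$ tend to zero by (f3), so $R(f)=V^*\widehat fPV\in B$. Therefore
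$q_BR$ induces a $*$-homomorphism $r:N\to Q(B)$. Finally, if $f_k$ is a
constant $m$, then $m\in F_n$ for $n\geq k$, and the series in
$$
R(f_k)-m=\sum_{n=0}^\infty\Delta_n[m,\Delta_n]
$$
converges in norm to an element of $B$. So $r$ fixes a dense subset of
$N\cap Q(B)$, and hence all of it.
\end{proof}

Any $r$ as in Lemma \ref{fold} will be called a \emph{folding} with domain
$N$. Only the statement of the lemma is needed from now on.

\section{Preparing for the proof}\label{s4}

For the rest of the paper $B$ is stable and $\sigma$-unital, and $Q=Q(B)$. By
stability there are isometries $v,w\in Q$ with $v^*w=0$. For
$*$-homomorphisms $\varphi,\psi$ from $C$ to $Q$, or to $\As Q$, put
$$
(\varphi\oplus\psi)(a)=v\varphi(a)v^*+w\psi(a)w^* .
$$
In $[C,Q\otimes\K]$, respectively $[[C,Q\otimes\K]]$, we then have
\begin{equation}\label{add}
[\iota(\Ad v)\varphi]=[\iota\varphi],\qquad
[\iota(\varphi\oplus\psi)]=[\iota\varphi]+[\iota\psi].
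\end{equation}
The isometries $v_n=w^nv$, $n\geq0$, have mutually orthogonal ranges. They
define a $*$-homomorphism
$$
j:Q\otimes\K\to Q,\qquad j(d\otimes e_{ik})=v_idv_k^*,
$$
with $j\iota=\Ad v$.

\begin{lem}\label{corner}
The map $\iota j$ is homotopic to the identity of $Q\otimes\K$.
\end{lem}

\begin{proof}
For $\tau\in[0,\pi/2]$ put
$x_n(\tau)=\cos\tau\,(v_n\otimes e_{00})+\sin\tau\,(1\otimes e_{n+1,0})$. Then
$x_i(\tau)^*x_k(\tau)$ is $1\otimes e_{00}$ for $i=k$ and $0$ otherwise. Hence
$$
h_\tau(d\otimes e_{ik})=x_i(\tau)\iota(d)x_k(\tau)^*
$$
defines a pointwise norm-continuous path of endomorphisms of $Q\otimes\K$. We
have $h_0=\iota j$, while $h_{\pi/2}$ is conjugation by the unilateral shift,
which is homotopic to the identity.
\end{proof}

The next lemma converts a homotopy into an equation.

\begin{lem}\label{swindle}
Let $C$ be separable and let $\theta:C\to\As Q$ be an asymptotic homomorphism
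which is homotopic to zero. There is a $*$-homomorphism $\nu:C\to\As Q$ such
that $\nu=\theta\oplus\nu$.
\end{lem}

\begin{proof}
Represent the homotopy by bounded continuous paths
$t\mapsto H_t(a)\in C([0,1],Q)$, $a\in C$, so that $t\mapsto H_t(a)(0)$
represents $\theta(a)$ and $H_t(a)(1)\to0$. After subtracting the function
$s\mapsto sH_t(a)(1)$ we may assume that $H_t(a)(1)=0$. Extend $H_t(a)$ by zero
to $[0,\infty)$.

Let $a_1,a_2,\dots$ be dense in $C$. The function $(t,s)\mapsto H_t(a_i)(s)$ is
uniformly continuous on $[k,k+1]\times[0,\infty)$. So there is $\delta_k>0$
such that $\|H_t(a_i)(s)-H_t(a_i)(s')\|\leq1/k$ when $i\leq k$, $t\in[k,k+1]$
and $|s-s'|\leq\delta_k$. Choose a continuous function
$\delta:[1,\infty)\to(0,1]$ with $\delta\leq\delta_k$ on $[k,k+1]$ for each $k$.
Then
\begin{equation}\label{mesh}
\lim_{t\to\infty}\ \sup_{s\geq0}\|H_t(a)(s+\delta(t))-H_t(a)(s)\|=0
\end{equation}
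for $a=a_i$. Since $\limsup_t\|H_t(a)-H_t(a_i)\|\leq\|a-a_i\|$, the same is true
for all $a\in C$. Put
$$
\nu_t(a)=\sum_{n=0}^\infty v_n\,H_t(a)(n\delta(t))\,v_n^* .
$$
For $t$ in a bounded set only finitely many terms are non-zero, so $\nu_t(a)$
is continuous in $t$. For fixed $t$, the map $\nu_t$ is $H_t$ followed by a
$*$-homomorphism $C_0([0,1),Q)\to Q$. Hence $(\nu_t)$ defines a
$*$-homomorphism $\nu:C\to\As Q$. Since $v_0=v$ and $wv_n=v_{n+1}$,
\begin{multline*}
\nu_t(a)-vH_t(a)(0)v^*-w\nu_t(a)w^*\\
=\sum_{n=1}^\infty
v_n\Bigl(H_t(a)(n\delta(t))-H_t(a)((n-1)\delta(t))\Bigr)v_n^* .
\end{multline*}
The terms on the right are mutually orthogonal, so the norm of their sum is at
most the supremum in (\ref{mesh}). Thus $\nu=\theta\oplus\nu$.
\end{proof}

\begin{lem}\label{key}
Let $C$ be separable, and let $\theta:C\to\As Q$ be a $*$-homomorphism with
$[\iota\theta]=0$ in $[[C,Q\otimes\K]]$. There are a folding $r$, whose domain
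contains $\theta(C)$, $v$ and $w$, and an element $y\in[C,Q\otimes\K]$ such
that
$$
[\iota r\theta]+y=y\quad\text{in }[C,Q\otimes\K].
$$
\end{lem}

\begin{proof}
The asymptotic homomorphism $(\Ad v)\theta=j\iota\theta$ is homotopic to zero.
By Lemma \ref{swindle} there is a $*$-homomorphism $\nu:C\to\As Q$ with
$\nu=((\Ad v)\theta)\oplus\nu$. Lemma \ref{fold} gives a folding $r$ on the
separable $C^*$-algebra generated by $\theta(C)$, $\nu(C)$, $v$ and $w$. Since
$r$ fixes $v$ and $w$,
$$
r\nu=((\Ad v)r\theta)\oplus r\nu .
$$
By (\ref{add}) we may take $y=[\iota r\nu]$.
\end{proof}

Finally we recall the mapping cylinder of an asymptotic homomorphism.

\begin{lem}\label{cyl}
Let $C$ be separable and $\psi:C\to\As Q$ a $*$-homomorphism. There are a
separable $C^*$-algebra $T$, a surjective $*$-homomorphism $p:T\to C$ with
contractible kernel, and a $*$-homomorphism $g:T\to Q$ such that
$[g]=[\psi p]$ in $[[T,Q]]$.
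\end{lem}

\begin{proof}
Choose a separable $C^*$-algebra $D\subseteq Q$ with $\psi(C)\subseteq\As D$.
Put
$$
T=\{(a,f)\in C\oplus C_b([1,\infty),D):\ f\text{ represents }\psi(a)\},
$$
$p(a,f)=a$ and $g(a,f)=f(1)$. The kernel of the surjection $p$ is
$C_0([1,\infty),D)$, which is contractible and separable. In particular $T$ is
separable. The formula $H_t(a,f)(s)=f(1+s(t-1))$ defines a homotopy from $g$ to
$\psi p$.
\end{proof}

\section{Proof of the main results}\label{s5}

\begin{lem}\label{homs}
If $C$ is symmetric, then the canonical map $[C,Q\otimes\K]\to E(C,Q)$ is an
isomorphism of groups.
\end{lem}

\begin{proof}
\emph{Injectivity.} By Lemma \ref{corner} every element of $[C,Q\otimes\K]$ has
the form $[\iota\theta]$ for a $*$-homomorphism $\theta:C\to Q$. Suppose that
$[\theta]_E=0$. Then $[\iota\theta]=0$ in $[[C,Q\otimes\K]]$ by (e2), so Lemma
\ref{key} applies. Here $r\theta=\theta$, because $\theta$ takes values in the
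constants. Thus $[\iota\theta]+y=y$ in the group $[C,Q\otimes\K]$, and
$[\iota\theta]=0$.

\emph{Surjectivity.} Let $x\in E(C,Q)$. By (e2) and Lemma \ref{corner} there
are $*$-homomorphisms $\varphi,\psi:C\to\As Q$ with $[\varphi]_E=x$,
$[\psi]_E=-x$ and $[\iota\varphi]+[\iota\psi]=0$ in $[[C,Q\otimes\K]]$. Apply
Lemma \ref{cyl} to $\psi$, and put
$$
\theta=(\varphi p)\oplus g:T\to\As Q .
$$
By (\ref{add}), $[\iota\theta]=[\iota\varphi p]+[\iota\psi p]=0$ in
$[[T,Q\otimes\K]]$. Let $r$ and $y$ be given by Lemma \ref{key}, applied to the
separable algebra $T$. The domain of $r$ contains $v^*\theta(T)v=\varphi(C)$ and
$w^*\theta(T)w=g(T)$. So $r\varphi:C\to Q$ is a $*$-homomorphism, and
$r\theta=(r\varphi p)\oplus g$. We map the equation $[\iota r\theta]+y=y$ to the
group $E(T,Q)$ and cancel the image of $y$. This gives
$$
0=[r\theta]_E=p^*[r\varphi]_E+[g]_E
=p^*\bigl([r\varphi]_E+[\psi]_E\bigr)=p^*\bigl([r\varphi]_E-x\bigr).
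$$
Since $\ker p$ is contractible, $p^*:E(C,Q)\to E(T,Q)$ is an isomorphism by
(e1). Hence $x=[r\varphi]_E$.
\end{proof}

\begin{lem}\label{kk}
The natural map $KK(C,Q)\to E(C,Q)$ is an isomorphism for every separable
$C^*$-algebra $C$.
\end{lem}

\begin{proof}
Consider the commutative diagram
$$
\xymatrix{
 & KK(C,Q)\ar[r]\ar[d]^{\pi^*} & E(C,Q)\ar[d]^{\pi^*}\\
{[qC,Q\otimes\K]}\ar[r] & KK(qC,Q)\ar[r] & E(qC,Q).}
$$
By (e3) and (e1), $\pi$ is an equivalence in both theories, so the vertical
maps are bijective. In the bottom row the first map is bijective by (e3),
since $Q$ is unital, and the composition is bijective by Lemma \ref{homs},
since $qC$ is symmetric. So the remaining two maps are bijective as well.
\end{proof}

\begin{lem}\label{bdry}
For separable $A$, the boundary map $\partial:E(SA,Q)\to E(A,B)$ of the
extension $0\to B\to M(B)\to Q\to0$ is an isomorphism.
\end{lem}

\begin{proof}
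By (e1) the sequence
$$
E(SA,M(B))\to E(SA,Q)\xrightarrow{\ \partial\ }E(A,B)\to E(A,M(B))
$$
is exact. It is therefore enough to see that $E(C,M(B))=0$ for all separable
$C$. Stability provides isometries $W_0,W_1,\dots$ in $M(B)$ with
$\sum_nW_nW_n^*=1$ strictly. The strictly convergent sums
$\Psi(m)=\sum_nW_nmW_n^*$ and $W=\sum_nW_{n+1}W_n^*$ define an endomorphism and
an isometry of $M(B)$, with $W_0^*W=0$ and
$$
\Psi(m)=W_0mW_0^*+W\Psi(m)W^* .
$$
So $\Psi_*=\id+\Psi_*$ on the group $E(C,M(B))$, which must then be zero.
\end{proof}

The maps in (\ref{main}) involve none of the choices made above. They are
natural for $*$-homomorphisms in the variable $A$, and for morphisms of the
extension $0\to B\to M(B)\to Q(B)\to0$ in the variable $B$.

\begin{thm}[Manuilov--Thomsen]\label{THM}
If $A$ is separable and $B$ is stable and $\sigma$-unital, then the natural
map
$$
KK(SA,Q(B))\to E(A,B)
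$$
from {\rm(\ref{main})} is an isomorphism.
\end{thm}

\begin{proof}
It is the composition of the isomorphism of Lemma \ref{kk}, for $C=SA$, with
that of Lemma \ref{bdry}.
\end{proof}

\begin{cor}[Manuilov--Thomsen]\label{COR}
Under the same hypotheses all maps in {\rm(\ref{main})} are isomorphisms, so
that, naturally,
$$
E(A,B)=KK(SA,Q(B))=[SA,Q(B)\otimes\K].
$$
\end{cor}

\begin{proof}
The second and third maps are isomorphisms by Lemmas \ref{kk} and \ref{bdry}.
The composition of the first two is an isomorphism by Lemma \ref{homs}, since
$SA$ is symmetric.
\end{proof}

\begin{rmk}
Before Lemma \ref{bdry}, stability served only to provide $v$ and $w$. So
Lemmas \ref{homs} and \ref{kk} hold for every $\sigma$-unital $B$ whose corona
algebra is properly infinite.
\end{rmk}

\begin{rmk}
The introduction of \cite{MT2} notes the lack of a proof of the equality
$\varinjlim_n[SA,M_n(Q)]=[SA,Q\otimes\K]$ that does without asymptotic
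homomorphisms. Lemma \ref{corner} supplies one. The homotopy $h_\tau$ maps
$M_n(Q)$ into $M_{n+1}(Q)$, and there $h_{\pi/2}$ is connected to the standard
inclusion by conjugating with a path of scalar unitaries. Hence every
$*$-homomorphism $\alpha:SA\to M_n(Q)$ has the same class as $j\alpha$ in the
direct limit. Together with the lemma itself, this shows that
$[\alpha]\mapsto[j\alpha]$ is inverse to the canonical map.
\end{rmk}

\begin{thebibliography}{H-LT}

\bibitem[A]{A}
W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J.
\textbf{44} (1977), 329--355.

\bibitem[Bl]{Bl}
B. Blackadar, \emph{$K$-theory for Operator Algebras}, 2nd ed., Math. Sci.
Res. Inst. Publ. \textbf{5}, Cambridge University Press, 1998.

\bibitem[CH]{CH}
A. Connes, N. Higson, \emph{D\'eformations, morphismes asymptotiques et
$K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311}
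(1990), 101--106.

\bibitem[C]{C}
J. Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory \textbf{1} (1987),
31--51.

\bibitem[DL]{DL}
M. Dadarlat, T. Loring, \emph{$K$-homology, asymptotic representations, and
unsuspended $E$-theory}, J. Funct. Anal. \textbf{126} (1994), 367--383.

\bibitem[H-LT]{H-LT}
T. Houghton-Larsen, K. Thomsen, \emph{Universal (co)homology theories},
$K$-Theory \textbf{16} (1999), 1--27.

\bibitem[LPS]{LPS}
X. Li, M. Pagliero, G. Szab\'o, \emph{Corona algebras and strongly
self-absorbing $C^*$-dynamics}, arXiv:2503.07515.

\bibitem[MT1]{MT1}
V. Manuilov, K. Thomsen, \emph{The Connes--Higson construction is an
isomorphism}, J. Funct. Anal. \textbf{213} (2004), 154--175.

\bibitem[MT2]{MT2}
V. Manuilov, K. Thomsen, \emph{$E$-theory is a special case of $KK$-theory},
Proc. London Math. Soc. \textbf{88} (2004), 455--478. Lemma numbers refer to
arXiv:math/0209088.

\bibitem[PW]{PW}
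N. C. Phillips, N. Weaver, \emph{The Calkin algebra has outer automorphisms},
Duke Math. J. \textbf{139} (2007), 185--202.

\bibitem[S]{S}
G. Skandalis, \emph{Le bifoncteur de Kasparov n'est pas exact}, C. R. Acad.
Sci. Paris S\'er. I Math. \textbf{313} (1991), 939--941.

\bibitem[T]{T}
K. Thomsen, \emph{Homotopy invariance in $E$-theory}, Homology Homotopy Appl.
\textbf{8} (2006), no. 2, 29--49.

\bibitem[V]{V}
D. Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and homotopy},
Duke Math. J. \textbf{62} (1991), 267--271.

\end{thebibliography}

\end{document}
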